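\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Complete reentrant violation of special relativity\\
and the maximal charge of the exotic fermion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the symmetry between $n$ flavors of Weyl fermions is weakly broken, their
hybridization at ultralow energy can leave an exotic two-component gapless
fermion. In the known examples of this mechanism it has topological charge
$|N_3|\le n$ and stays relativistic along one axis. We show that neither
property is necessary. Seven flavors with icosahedral and particle-hole
symmetry leave, without fine tuning, a single gapless fermion with $N_3=7$ and
$E\propto p^3$ in every direction. If the mixing is tuned, any spectrum
$E=\pm|{\bf d}({\bf p})|$ with analytic ${\bf d}$ and an isolated node arises
in the ultralow energy corner, up to a constant factor. The maximal charge of
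the exotic fermion grows as $n^2$: it lies between
$\lfloor (n-2)/8\rfloor^2$ and $n^2$.
\end{abstract}

\maketitle

{\it Introduction.} An emergent special relativity can fail at very low energy
as well as at high energy. Volovik \cite{Volovik} found this effect in
$^3$He-A. There the spin-orbit coupling mixes two Weyl flavors of the same
chirality. One fermion becomes massive, and the other takes the whole charge
$|N_3|=2$ and has the spectrum $E^2=c^2p_z^2+(p_\perp^2/2m)^2$. The mechanism
was later extended to a chain of $n$ flavors, which gives $|N_3|=n$ and
$E^2=c^2p_z^2+{\rm const}\,p_\perp^{2n}$ \cite{Dantas} (for the planar analog
see Ref.~\cite{Heikkila}). In crystals, symmetry protects two-band nodes up to
$|N_3|=4$ \cite{Fang,Zhang,Cui}, and at the charge-4 node the band splitting is
quadratic in a generic direction. Nodes at which more than two bands meet are
different objects. They can combine a high charge with a linear spectrum, and
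three flavors already give one of charge 4 \cite{Liang}.

Here we ask which two-band fermions the mixing of flavors can produce. We take
$n$ right-handed flavors with a common speed of light $c=1$ and the most
general momentum-independent Hermitian mixing matrix $M$:
\begin{equation}
{\cal H}({\bf p})=P+M~,\qquad P=\bm\sigma\cdot{\bf p}\otimes 1_n~.
\label{H}
\end{equation}
We use the letter $P$ for any number of flavors. Left-handed flavors are
obtained by ${\bf p}\to-{\bf p}$. Special relativity holds for
$\|M\|\ll p\ll E_{\rm Planck}$. Rescaling $M$ only rescales energy and
momentum, so the reentrant scale may be as low as one wishes. The examples of
Refs.~\cite{Volovik,Dantas} are of this form.

We obtain three results.

(i) For $n=7$, icosahedral and particle-hole symmetry fix $M$ up to a factor.
There is then exactly one Fermi point. It is a two-band point with $N_3=7$, and
its energy is cubic in momentum in all directions. This is a chiral fermion
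with the $z=3$ scaling of Ref.~\cite{Horava}, and it is stable against all
small perturbations of the Hamiltonian matrix which respect the symmetry.

(ii) Let ${\bf d}({\bf p})$ be any real analytic vector field with an isolated
zero at ${\bf p}=0$. Then there are $n$, $M$ and $Z>0$ for which
Eq.~(\ref{H}) has a two-band Fermi point whose charge is the degree of ${\bf d}$
and whose spectrum is
\begin{equation}
E_\pm=\pm Z^{-1}|{\bf d}({\bf p})|\,[1+O(p)]~.
\label{Universal}
\end{equation}

(iii) The largest $|N_3|$ of a two-band Fermi point of $n\ge2$ flavors obeys
\begin{equation}
\left\lfloor \frac{n-2}{8}\right\rfloor^2\le N_{\max}(n)\le n^2~.
\label{Bounds}
\end{equation}
The lower bound is reached with either sign of $N_3$. The value $n$ of the
chain is already exceeded for $n=6$, where we find $N_3=-7$.

{\it Momentum space topology and elimination of the massive fermions.}
By a two-band Fermi point we mean a momentum at which ${\cal H}$ has a
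two-dimensional kernel, while it is invertible at all other nearby momenta. A
shift of momentum can be absorbed in $M$, so we put the point at ${\bf p}=0$.

If a Hermitian matrix is invertible on a sphere in momentum space, its charge
$N_3$ is the Chern number of its negative subspace on that sphere. We normalize
it to $+1$ for $\bm\sigma\cdot{\bf p}$. It coincides with the Green's function
invariant of Ref.~\cite{Volovik}. The charge is additive in direct sums, and it
vanishes if the matrix is invertible in the whole ball. It is unchanged by a
deformation which keeps the matrix invertible on the sphere, and by a
congruence ${\cal H}\to G^\dagger{\cal H}G$ with continuous invertible
$G({\bf p})$. For $d_0+\bm\sigma\cdot{\bf d}$ it is the degree of
${\bf d}/|{\bf d}|$ if $|d_0|<|{\bf d}|$, and zero if $|d_0|>|{\bf d}|$.

Let us separate the two light states, which span the kernel at ${\bf p}=0$,
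from the heavy ones:
\begin{equation}
{\cal H}=\begin{pmatrix}H_l&B^\dagger\\ B&H_h\end{pmatrix},\qquad
S=H_l-B^\dagger H_h^{-1}B~.
\label{Schur}
\end{equation}
Near the origin $H_h$ is invertible and ${\cal H}$ is congruent to
$S\oplus H_h$. Thus ${\cal H}$ has the charge of the $2\times2$ matrix $S$.
Moreover
\begin{equation}
{\cal H}^{-1}=YS^{-1}Y^\dagger+O(1)~,\qquad
Y=\begin{pmatrix}1\\-H_h^{-1}B\end{pmatrix}.
\label{Inverse}
\end{equation}
Since $B=O(p)$, the two low energies are the eigenvalues of $S$ times $1+O(p)$.

We need one property which is special to Eq.~(\ref{H}): {\it on a sphere
$p={\rm const}$, every minor of ${\cal H}$ is a polynomial in ${\bf p}$ of
degree at most $n$.} Indeed, a minor of $P+M$, in any constant basis, is a
linear combination of minors of the block diagonal matrix $P$. A nonzero minor
of $P$ is, up to sign, a product of $n$ factors, one from each flavor. Each
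factor is 1, or a matrix element of $\bm\sigma\cdot{\bf p}$, or
$\det\bm\sigma\cdot{\bf p}=-p^2$. The last of these is constant on the sphere.

{\it Symmetry protected scenario with no relativistic direction.}
Divide seven flavors into groups of four and three, and take
\begin{equation}
M=m\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad
X=\frac12\begin{pmatrix}
\sigma_1&\sigma_2&\sigma_3\\
0&\tau\sigma_3&\tau^{-1}\sigma_2\\
\tau^{-1}\sigma_3&0&\tau\sigma_1\\
\tau\sigma_2&\tau^{-1}\sigma_1&0\end{pmatrix},
\label{Ico}
\end{equation}
where $m\ne0$ and $\tau=(1+\sqrt5)/2$. We borrow this matrix from the theory of
instantons. With quaternions in place of Pauli matrices, it is the square block
of the ADHM data of the icosahedral 7-instanton of Singer and Sutcliffe
\cite{Singer}, in the form given in Ref.~\cite{Manton}. From their work we use
only its symmetry. The matrix commutes with the icosahedral rotations, which
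act on spin by the usual doublet ${\bf 2}$ and on the flavors by the real
representation ${\bf 4}\oplus{\bf 3}'$. One has
\begin{equation}
{\bf 4}\otimes{\bf 2}={\bf 2}'\oplus{\bf 6}~,\qquad
{\bf 3}'\otimes{\bf 2}={\bf 6}~,
\label{McKay}
\end{equation}
where ${\bf 2}'$ is the second spinor doublet, whose adjoint is ${\bf 3}'$. The
Hamiltonian also has the particle-hole symmetry
\begin{equation}
\sigma_2{\cal H}^*({\bf p})\sigma_2=-{\cal H}({\bf p})~.
\label{PH}
\end{equation}

Let us find the spectrum. Put
$V=\frac12(1,i\sigma_1,i\sigma_2,i\sigma_3)$, written as a column of blocks.
Then $V^\dagger V=1$, $X^\dagger X=1$ and $X^\dagger V=0$, so that
$XX^\dagger+VV^\dagger=1$. At ${\bf p}=0$ the doublet $V$ therefore has zero
energy, and the other twelve states have energies $\pm m$. The velocity of the
doublet vanishes, because $4V^\dagger PV=P+\sum_j\sigma_jP\sigma_j=0$. The
other matrix elements of $P$ among the first four flavors are $b=X^\dagger PV$
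and $a=X^\dagger PX$. Their $2\times2$ blocks are
\begin{align}
b_1&=\tfrac12(p_1+i\tau p_2\sigma_3+i\tau^{-1}p_3\sigma_2)~,\nonumber\\
a_{11}&=\tfrac12(-p_1\sigma_1+\tau^{-1}p_2\sigma_2-\tau p_3\sigma_3)~,
\label{ab}\\
a_{12}&=a_{21}=\tfrac12(p_1\sigma_2+p_2\sigma_1)~,\nonumber
\end{align}
and their cyclic permutations. In Eq.~(\ref{Schur}) we now have
\begin{equation}
H_l=0~,\qquad B=\begin{pmatrix}b\\0\end{pmatrix},\qquad
H_h=\begin{pmatrix}a&m\\m&P\end{pmatrix}.
\end{equation}
The upper left block of $H_h^{-1}$ is $-P/m^2+O(p^3)$, and so
$S=m^{-2}\sum_jb_j^\dagger Pb_j+O(p^5)$. Each term is evaluated by
\[
(x-i\bm\sigma\cdot{\bf y})P(x+i\bm\sigma\cdot{\bf y})=
\bm\sigma\cdot[(x^2-y^2){\bf p}+2({\bf y}\cdot{\bf p}){\bf y}
+2x\,{\bf y}\times{\bf p}]~.
\]
The result is
\begin{equation}
S=\frac{\bm\sigma\cdot{\bf d}}{m^2}+O(p^5)~,\qquad
d_1=\tfrac12\,p_1\left(3\tau p_3^2-3\tau^{-1}p_2^2-p_1^2\right),
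\label{Cubic}
\end{equation}
with $d_2$ and $d_3$ given by cyclic permutations.

This cubic field vanishes only at the origin. If all $p_j$ are nonzero, then
$\sum_jd_j/p_j=p^2>0$. For any other ${\bf p}\ne0$ a cyclic permutation makes
$p_3=0$ and $p_1\neq0$, and then $d_1\ne0$. Hence
\begin{equation}
E_\pm=\pm\sqrt{\rho(\hat{\bf p})}\;\frac{p^3}{m^2}\,[1+O(p)]~,\qquad
\rho=\frac{|{\bf d}|^2}{p^6}>0~.
\label{z3}
\end{equation}
No direction remains relativistic.

Next we show that there is no other state of zero energy. Elimination of the
first four flavors gives, for ${\bf p}\neq0$,
\begin{equation}
\det{\cal H}=-p^{14}\det(1-sT)~,\qquad s=m^2/p^2~,\quad T=Pa/p^2~.
\end{equation}
On each sphere $\det{\cal H}$ is an icosahedral invariant, and by the property
of minors its degree is at most 7. The basic invariants of the icosahedral
rotations have degrees 2, 6, 10 and 15, so such functions form a space of
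dimension two. The invariant $\rho$ belongs to this space and is not constant:
it equals $1/4$ on the axis $(0,0,1)$ and $1/9$ on the axis $(1,1,1)$. Thus
$\det(1-sT)$ is linear in $\rho$ at fixed $s$, and it is enough to find it on
these two axes.

On the axis $(0,0,1)$, conjugation by ${\rm diag}(i\sigma_2,-i\sigma_1,1)$
turns $T$ into two copies of
\begin{equation}
\frac12\begin{pmatrix}-\tau&0&1\\0&\tau^{-1}&1\\-1&-1&-1\end{pmatrix},
\quad\text{so that}\quad \det(1-sT)=\left(1+s+\tfrac12s^2\right)^2.
\label{Axis2}
\end{equation}
On the axis $(1,1,1)$, the part of $a$ which conserves helicity is $P$ times a
flavor matrix with diagonal elements $-1/3$ and off-diagonal elements $1/3$.
Its eigenvalues are $1/3$, $-2/3$, $-2/3$. The threefold rotation splits the
six states into three pairs, each with two opposite helicities and two
different flavor eigenvectors. In these pairs $P/p={\rm diag}(1,-1)$, and the
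diagonals of $a/p$ are $(\frac13,\frac23)$, $(-\frac23,-\frac13)$ and
$(-\frac23,\frac23)$. Now $b^\dagger b=p^2$ and $a^2=p^2-bb^\dagger$, so
exactly two eigenvalues of $a/p$ are zero and the others are $\pm1$. The three
blocks, with traces $1,-1,0$, must then have determinants $0,0,-1$. This gives
\begin{equation}
\det(1-sT)=\left(1+\tfrac13s\right)^2\left(1+\tfrac43s+s^2\right).
\label{Axis3}
\end{equation}
The linear function of $\rho$ determined by Eqs.~(\ref{Axis2}) and
(\ref{Axis3}) yields the exact formula
\begin{equation}
\det{\cal H}=-p^{14}\left[1+2s+2s^2+\tfrac23(1+2\rho)s^3+\rho s^4\right].
\label{Det}
\end{equation}
It is negative for all ${\bf p}\ne0$. Six of the seven fermions are therefore
massive. A small sphere around the origin can be expanded to $p\gg |m|$ without
meeting a zero, so the fermion in Eq.~(\ref{z3}) carries the whole charge
$N_3=7$.

Nothing has been tuned. By Eq.~(\ref{McKay}) an invariant $M$ consists of a
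number, acting on ${\bf 2}'$, and a Hermitian $2\times2$ matrix, acting on the
two copies of ${\bf 6}$. Both representations are quaternionic. Hence
Eq.~(\ref{PH}) forces the number to vanish and, in a suitable basis, the matrix
to be imaginary. Only the scale $m$ is left. One may also add a small symmetric
perturbation with any smooth momentum dependence. The doublet ${\bf 2}'$ then
stays at zero energy, and $S$ stays traceless by Eq.~(\ref{PH}). The three
components of $S$ transform as ${\bf 3}'$. Polynomials of degree 0, 1, 2 and 3
transform as ${\bf 1}$, ${\bf 3}$, ${\bf 1}\oplus{\bf 5}$ and
${\bf 3}\oplus{\bf 3}'\oplus{\bf 4}$. So the perturbation changes the leading
term in Eq.~(\ref{Cubic}) only by a factor close to 1. This completes the
derivation of (i).

{\it Upper bound on the charge of the exotic fermion.}
Let $M$ now be arbitrary, and write $S=d_0+\bm\sigma\cdot{\bf d}$ at a two-band
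Fermi point. If $N_3\ne0$, it is the degree of ${\bf d}/|{\bf d}|$ on a small
sphere $p=r$. The determinant $D=\det H_h$ is real and does not vanish there.
The elements of $DS$ are minors of ${\cal H}$, obtained by bordering $H_h$ with
one row and one column. On the sphere, the components of $D{\bf d}$ are
therefore real polynomials of degree at most $n$.

Choose a unit vector ${\bf e}$ such that both ${\bf e}$ and $-{\bf e}$ are
regular values of ${\bf d}/|{\bf d}|$. Each has at least $|N_3|$ preimages. All
these preimages are nondegenerate solutions of three equations: $p^2=r^2$, and
the vanishing of the two components of $D{\bf d}$ normal to ${\bf e}$. By
B\'ezout's theorem there are at most $2n^2$ such solutions. Thus
$|N_3|\le n^2$.

{\it Construction of exotic fermions with a given spectrum.}
It is known that polynomials can be obtained by eliminating variables from a
symmetric matrix which is linear in its arguments \cite{Helton}. Our difficulty
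is that the linear part is prescribed: all flavors must have the same speed and
the same chirality. We first solve the problem for an auxiliary system, with
momentum ${\bf q}$, in which some amplitudes are tied together. Then we remove
the ties.

Any two orthonormal vectors ${\bf e},{\bf e}'$ define a spin basis in which
\begin{equation}
\bm\sigma\cdot{\bf q}=\begin{pmatrix}t&w\\ \bar w&-t\end{pmatrix},\qquad
w=({\bf e}-i{\bf e}')\cdot{\bf q}~,\quad
t=({\bf e}\times{\bf e}')\cdot{\bf q}~.
\end{equation}
Take $\ell$ flavors, each in its own basis of this kind, with amplitudes
$(u_j,v_j)$. Join them in a chain, as in Refs.~\cite{Heikkila,Dantas}, with the
energy
\begin{equation}
\sum_{j=1}^{\ell}\left[t_j(|u_j|^2-|v_j|^2)+2{\rm Re}\,(w_j\bar u_jv_j)\right]
-\sum_{j=1}^{\ell-1}2{\rm Re}\,(\bar v_ju_{j+1})~.
\label{Chain}
\end{equation}
On the inner amplitudes $v_1,u_2,\dots,u_\ell$ the links have eigenvalues
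$\pm1$, and the kinetic term has norm at most $q$. These amplitudes can thus be
eliminated for $q<1$. Their matrix is tridiagonal, so the corner element of its
inverse is, up to sign, the product of the off-diagonal elements divided by the
real determinant. For the ends $(u_1,v_\ell)$ this leaves
\begin{equation}
\begin{pmatrix}h&g\\ \bar g&h'\end{pmatrix},\qquad
g=\gamma({\bf q})\,w_1w_2\cdots w_\ell~,
\label{Ends}
\end{equation}
where $\gamma$ is analytic and positive, and $\gamma(0)=1$.

The elements $h$ and $h'$ start with linear terms, which is why a single chain
keeps a relativistic direction. They can be cancelled exactly. Take a second
chain with all ${\bf e}'_j$ reversed, so that $t_j\to-t_j$ and
$w_j\to\bar w_j$. If $C$ is the matrix of the first chain, that of the second
is $-\Gamma C^*\Gamma$, where $\Gamma=1$ on the $u_j$ and $\Gamma=-1$ on the
$v_j$. In Eq.~(\ref{Ends}) it gives $-h,-h',\bar g$ in place of $h,h',g$. Now
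tie the ends of both chains to one spinor $\chi$, by setting
$(u_1,v_\ell)^T=\lambda U\chi$ with $\lambda>0$ and $U\in SU(2)$. Their total
energy is $2\lambda^2({\rm Re}\,g)\,\chi^\dagger U^\dagger\sigma_1U\chi$. A
constant phase can be absorbed in $w_1$. Thus $2\ell$ flavors supply the term
\begin{equation}
\gamma({\bf q})\,{\rm Re}\,(\zeta\,w_1\cdots w_\ell)\;\sigma_i
\label{Term}
\end{equation}
with any complex constant $\zeta$ and any $i$.

If several such pairs are tied to the same $\chi$, their terms add. The matrix
of the whole system, acting on $\chi$ and on all inner amplitudes, is
\begin{equation}
L({\bf q})=W^\dagger(\bm\sigma\cdot{\bf q}\otimes1_n)W+K~.
\end{equation}
The constant matrix $W$ expresses the $2n$ amplitudes through the independent
ones, and $K$ contains the links. On the spinor $\chi$, the form $W^\dagger W$
is a positive multiple of the identity. Elimination of the inner amplitudes
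from $L$ gives exactly $\bm\sigma\cdot{\bf F}({\bf q})$, the sum of the terms
(\ref{Term}).

The ties are removed by an inversion of momentum space. Take ${\bf q}_0$ with
$q_0=1/2$ and suppose that ${\bf F}({\bf q}_0)\ne0$. Then $L_0=L({\bf q}_0)$ is
invertible. Put $R=\bm\sigma\cdot({\bf q}-{\bf q}_0)\otimes1_n$, so that
$L=L_0+W^\dagger RW$, and define
\begin{equation}
{\cal H}=-R^{-1}-WL_0^{-1}W^\dagger~.
\end{equation}
This is precisely Eq.~(\ref{H}), with no constraints, for
\begin{equation}
{\bf p}=-\frac{{\bf q}-{\bf q}_0}{|{\bf q}-{\bf q}_0|^2}
-\frac{{\bf q}_0}{q_0^2}~,\qquad
M=\frac{\bm\sigma\cdot{\bf q}_0}{q_0^2}\otimes1_n-WL_0^{-1}W^\dagger~.
\label{Inversion}
\end{equation}
Near the origin ${\bf q}\mapsto{\bf p}$ is an analytic change of coordinates.
It fixes the origin and preserves orientation. Eliminating one or the other
diagonal block of
\[
\begin{pmatrix}L_0&W^\dagger\\ W&-R^{-1}\end{pmatrix}
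\]
shows that ${\cal H}\oplus L_0$ is congruent to $L\oplus(-R^{-1})$. Both $L_0$
and $R$ are invertible near the origin. So if ${\bf F}$ has an isolated zero
there, ${\cal H}$ has a two-band Fermi point, and $N_3$ is the degree of
${\bf F}$.

The energies follow from the identity
${\cal H}^{-1}=-R+RWL^{-1}W^\dagger R$. Applying Eq.~(\ref{Inverse}) to $L$ we
get
\begin{equation}
{\cal H}^{-1}=\tilde Y(\bm\sigma\cdot{\bf F})^{-1}\tilde Y^\dagger+O(1)~,
\qquad \tilde Y=RWY~.
\end{equation}
Here $\tilde Y^\dagger\tilde Y=Z+O(q)$ with a number $Z>0$, because $R^2$ is a
scalar and $W^\dagger W$ is a scalar on $\chi$. Hence
\begin{equation}
E_\pm=\pm Z^{-1}|{\bf F}|\,[1+O(q)]~.
\label{EF}
\end{equation}

We can now derive (ii). Fix ${\bf q}_0$, and with it the function
${\bf p}({\bf q})$. An analytic field with an isolated zero obeys the
{\L}ojasiewicz inequality $|{\bf d}|\ge{\rm const}\,p^\nu$ near that zero, with
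a positive constant and some integer $\nu$ \cite{Lojasiewicz}. Each component
of ${\bf q}$ has the form $(w+\bar w)/2$, and $\bar w$ is a linear form of the
same type as $w$. So every homogeneous real polynomial of degree $\ell$ is a
sum of expressions ${\rm Re}\,(\zeta w_1\cdots w_\ell)$. The factors $\gamma$
affect only higher orders. Adding terms (\ref{Term}) successively for
$\ell=1,\dots,\nu$, we reach
${\bf F}({\bf q})={\bf d}({\bf p}({\bf q}))+O(q^{\nu+1})$. If
${\bf F}({\bf q}_0)$ happens to vanish, we add one term with $\ell=\nu+1$ which
is nonzero at ${\bf q}_0$. Then $|{\bf F}-{\bf d}|=O(p)|{\bf d}|$. The two
fields have the same degree, and Eq.~(\ref{EF}) becomes Eq.~(\ref{Universal}).

{\it Exotic fermions with charge larger than the number of flavors.}
The degree of a polynomial field in three dimensions can be quadratic in its
order \cite{Arnold}. We need such a field with only one term (\ref{Term}) in
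each component. Put $\xi=q_1+iq_3$ and $\eta=q_2+iq_3$, and take, up to the
positive factors $\gamma$,
\begin{equation}
F_1={\rm Re}\,\xi^k~,\qquad F_2={\rm Re}\,\eta^k~,\qquad
F_3={\rm Im}\,(\xi^{k+1}\eta^k)~.
\label{Grid}
\end{equation}
This uses $2k+2k+2(2k+1)=8k+2$ flavors. The factors $\gamma$ change neither the
zeros nor the degree, and we omit them.

Let us find the points of the sphere where $F_1=F_2=0$. There are none on the
equator $q_3=0$, where $F_1=q_1^k$ and $F_2=q_2^k$. On the upper hemisphere the
angles $\alpha=\arg\xi$ and $\beta=\arg\eta$ are coordinates, and each runs
over $(0,\pi)$. There are $k^2$ such points:
\begin{equation}
k\alpha=\pi(j+\tfrac12)~,\qquad k\beta=\pi(l+\tfrac12)~,\qquad 0\le j,l<k~.
\end{equation}
At them $F_3$ has the sign of
$\sin(k\alpha+k\beta+\alpha)=-(-1)^{j+l}\sin\alpha$, which is not zero. The
Jacobian $\partial(F_1,F_2)/\partial(\alpha,\beta)$ has the sign $(-1)^{j+l}$.
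The product of these two signs determines the local orientation of the map
${\bf F}/|{\bf F}|$, and it is the same at all $k^2$ points. It is also the
same at their antipodes, because $\det(\partial F_i/\partial q_j)$ is
homogeneous of even degree $4k-2$.

Thus ${\bf F}$ vanishes only at the origin, and the two poles together have
$2k^2$ preimages of equal orientation. This gives $|N_3|=k^2$. Exchanging $F_1$
and $F_2$ reverses the sign. Any further flavors can be left uncoupled, with
their Fermi points shifted away from the origin. This proves the lower bound in
Eq.~(\ref{Bounds}).

For small $n$ a direct construction does better. Take six flavors, and write
the kinetic terms of the first four in the spin bases in which they equal $P$
and $\sigma_jP\sigma_j$, $j=1,2,3$. Introduce the flavor combinations
$|0\rangle,\dots,|3\rangle$ with the coefficients $\frac12(1,1,1,1)$,
$\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-1,-1,1)$. The
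kinetic term now has no diagonal elements among these four. The matrix
$P_j=p_j\sigma_j$ connects $|0\rangle$ with $|j\rangle$, and connects the other
two states with each other. Let $M$ annihilate $|0\rangle$. On
$|1\rangle,|2\rangle,|3\rangle$ and the last two flavors let it be the inverse
of the spin-independent matrix
\begin{equation}
\Lambda=\begin{pmatrix}1-J&\sqrt3\,Q^T\\ \sqrt3\,Q&0\end{pmatrix}.
\end{equation}
Here $J$ is the $3\times3$ matrix of ones, and the columns of the $2\times3$
matrix $Q$ are unit vectors ${\bf Q}_j$ at $120^\circ$ to each other. The
matrix $\Lambda$ is invertible, since $Q$ has rank 2 and $1-J=-2$ on its
kernel.

In Eq.~(\ref{Schur}), $H_l=0$ and $B$ is the column $(P_1,P_2,P_3,0,0)$. The
quadratic term of $S$ is $-B^\dagger\Lambda B=\sum_{j\ne l}P_jP_l=0$. The cubic
term is the kinetic energy of the heavy states evaluated on $\Lambda B$:
\begin{equation}
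\sum_{j,k,l\ {\rm distinct}}(P-P_k)P_j(P-P_l)
+3\sum_{j,l}({\bf Q}_j\cdot{\bf Q}_l)P_jPP_l
=2p^2P+3\Big(3\sum_jp_j^2P_j-2p^2P\Big).
\end{equation}
Therefore
\begin{equation}
S=\bm\sigma\cdot{\bf d}+O(p^4)~,\qquad d_j=p_j(9p_j^2-4p^2)~.
\end{equation}
This field vanishes only at the origin, since no integer multiple of $4/9$
equals 1. On the unit sphere the direction $(1,0,0)$ has nine preimages:
$(1,0,0)$, $\frac13(\sqrt5,\pm2,0)$, $\frac13(\sqrt5,0,\pm2)$ and
$\frac13(-1,\pm2,\pm2)$. The determinant of
$\partial d_j/\partial p_l=(27p_j^2-4)\delta_{jl}-8p_jp_l$ is positive at the
first and negative at the other eight. So six right-handed flavors produce a
fermion with $N_3=-7$. This completes the derivation of (iii).

{\it Discussion.} The relativistic region fixes the total charge $n$, but it
restricts an individual fermion in the ultralow energy corner much less than
the chain suggests. The spectrum of this fermion can be as in
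Eq.~(\ref{Universal}) with any ${\bf d}$, its chirality can be opposite to that
of all the original flavors, and its charge can be of order $n^2$, though not
of higher order. We have not determined the best constants in
Eq.~(\ref{Bounds}).

The fermions constructed for (ii) and (iii) need a tuned $M$, and a generic
perturbation splits their nodes. When $N_3\ne n$, the remaining charge $n-N_3$
sits on other zeros of the spectrum, so such a fermion is not the only gapless
one. The icosahedral fermion has neither drawback. Like the one in $^3$He-A it
is enforced by a residual symmetry, and all its partners are massive. By
Eq.~(\ref{z3}) its density of states at zero energy is finite and nonzero,
\begin{equation}
{\cal N}(0)=\frac{m^2}{3(2\pi)^3}\int\frac{d\Omega}{\sqrt{\rho}}~,
\end{equation}
although there is no Fermi surface. All our results concern the quasiparticle
Hamiltonian. A contact interaction is marginal by power counting at $z=3$, and
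its effect on this fermion remains to be studied.

Finally, the complete loss of the linear spectrum at a two-band point requires
at least four flavors. Let the orthonormal columns of $V$ span the kernel. If
$V^\dagger\sigma_jV=0$ for all $j$, the four planes $V$, $\sigma_1V$,
$\sigma_2V$ and $\sigma_3V$ are mutually orthogonal, and so $2n\ge8$. If three
massless neutrino flavors hybridize as in Eq.~(\ref{H}), the effective
Hamiltonian of the resulting two-band fermion always keeps a term linear in
momentum.

\end{document}
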